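# Quantization of compact manifolds with entire Grauert tube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact Riemannian manifold whose adapted complex structures exist on the whole phase space. Geometric quantization with the half-form correction then yields a field $H^{corr}$ of Hilbert spaces over the upper half plane. We prove that this field is projectively flat if and only if $M$ is covered by a Lie group with a biinvariant metric, and that it is then flat. No symmetry, homogeneity, irreducibility or simple connectivity is assumed. For irreducible, simply connected symmetric spaces this is a theorem of Szőke.

## 0. Introduction

A free particle on a compact Riemannian manifold $M$ has $TM$ as its phase space. Geometric quantization attaches a Hilbert space to this system once a Kähler structure is chosen on $TM$, and one would like the outcome not to depend on the choice.

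A real-analytic metric singles out a family of such structures, the adapted complex structures $J(s)$, where $s$ runs over the upper half plane $S$ ([GS, LSz1, LSz2, Sz1]). If they exist on all of $TM$, then $M$ is said to have an *entire Grauert tube*. Normal homogeneous spaces have this property, and so do many inhomogeneous manifolds ([A]). No classification is known.

For such an $M$, the half-form corrected quantum Hilbert spaces form a field $H^{corr}\to S$. Following [ADW] and [Hi], Lempert and Szőke [LSz3] expressed the uniqueness of quantization as the projective flatness of this field. They showed that it is flat for compact Lie groups with biinvariant metrics, a fact closely related to Hall's work [Hal]. The converse was proved for spheres in [LSz3] and for rank one symmetric spaces in [LSz4]. Szőke [Sz2] proved it for all compact, irreducible, simply connected symmetric spaces.

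Our main result covers every entire Grauert tube. In this generality $H^{corr}$ is not known to be smooth in the sense of [LSz3], but its curvature is defined as a quadratic form (Sect. 2.1). For normal homogeneous spaces this form is the curvature of [LSz3].

**Theorem 0.1.** *Let $M$ be a compact, connected Riemannian manifold with entire Grauert tube, and fix any square root of the canonical bundle of $TM$. The following are equivalent.*

*(a) The curvature of $H^{corr}$ is scalar at the points of some sequence $s_n\in S$ with $\operatorname{Im}s_n\to0$.*

*(b) $H^{corr}$ is projectively flat.*

*(c) $H^{corr}$ is flat.*

*(d) The universal cover of $M$ is isometric to a Lie group with a biinvariant metric.*

The proof in [Sz2] uses spherical functions to show that all restricted roots have multiplicity two. In general there are neither roots nor spherical functions, and conjugate points take their place. We prove the following rigidity theorem.

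**Theorem 0.2.** *Let $M$ be a compact, connected Riemannian manifold with entire Grauert tube. Suppose that for almost every $v\in TM$, all conjugate points along the geodesic with initial velocity $v$ have multiplicity two. Then the universal cover of $M$ is isometric to a Lie group with a biinvariant metric.*

The manifolds in Theorem 0.2 are pointwise taut, so the result also bears on the question of when such manifolds are symmetric ([TT, Wi]).

The scheme of the proof is as follows. Letting $\operatorname{Im}s\to0$, we show that (a) makes the semiclassical approximation of a heat kernel exact, as it is known to be on Lie groups ([Do]). The singularities of the resulting differential equation force multiplicity two. The conjugate locus is then foliated by round 2-spheres.

Iterating the shortest of these spheres shows that the complexified conjugate locus has infinitely many irreducible components. Value distribution theory shows that all but finitely many of them have normals in flat directions. Outside dimension three this restricts the holonomy, and the Berger–Simons theorem applies, as it does in rank rigidity (cf. [EO]).

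Sect. 1 collects background. In Sect. 2 we compute the curvature, and in Sect. 3 we study conjugate points. Sect. 4 produces the iterated spheres, Sect. 5 treats the complex conjugate locus, and Sect. 6 finishes the proofs.

## 1. Basic notation

### 1.1. Adapted complex structures

Throughout, $M$ is compact, connected, $m$-dimensional and has an entire Grauert tube. All structures are real-analytic (cf. [Le]). We write $\gamma_v$ for the geodesic with initial velocity $v$, $\phi_t$ for the geodesic flow, $SM$ for the unit sphere bundle and $d\mu$ for the Liouville measure. Put $L(v)=|v|^2$. The letter $C$ stands for various constants.

Let $X=(TM,J(i))$, with $M$ as the zero section. We use these facts from [GS, LSz1, Sz1].

* The point $e_t(v)=(\operatorname{Im}t)\,\dot\gamma_v(\operatorname{Re}t)\in X$ depends holomorphically on $t\in\mathbb C$. The map $e_i$ is the identity, and $e_{-i}$ is an antiholomorphic involution $z\mapsto\bar z$.
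* The symplectic form is the Kähler form $\omega=i\partial\bar\partial L$, so $X$ is Stein. The function $\sqrt L$ is plurisubharmonic.
* Near $M$ one has $L(z)=-\operatorname{dist}^2(z,\bar z)/4$, with $\operatorname{dist}^2$ continued holomorphically.

### 1.2. Jacobi fields

Let $R_v=R(\cdot,v)v$. In a parallel orthonormal frame along $\gamma_v$, let $Y_1,Y_2$ be the matrix Jacobi fields with
$$Y_1(0)=Y_2'(0)=I,\qquad Y_1'(0)=Y_2(0)=0.$$
Then $Y_2(1)=d\exp_v$. Put $\theta(v)=\det Y_2(1)$ and $h=-Y_2^{-1}Y_1$. One has
$$h'=(Y_2^TY_2)^{-1},\qquad h(t)=-I/t+tR_v/3+O(t^2).$$

Identify $T_v(TM)$ with the space of Jacobi fields. Those vanishing at $t$ form a Lagrangian subspace $\Lambda_t$, equal to $\{Y_1w+Y_2h(t)w\}$ away from the poles of $h$. By [LSz1, Sz1], $\Lambda_t$ continues holomorphically to $t\in\mathbb C$, and $\Lambda_i=T^{0,1}_vX$. Moreover $h$ is symmetric, its poles are real, and $\operatorname{Im}h>0$ in the upper half plane.

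Let $t_j\ne0$ be the conjugate times, of either sign. The Nevanlinna representation of $h$ reads
$$h(t)=-\frac It+Bt+\sum_j\frac{t\,\mu_j}{t_j(t_j-t)},\qquad \frac{R_v}3=B+\sum_j\frac{\mu_j}{t_j^2}.\tag{1.2.1}$$
Here $B,\mu_j\ge0$, and the range of $\mu_j$ lies in $\ker Y_2(t_j)$ because $Y_2h$ has no real poles.

In particular the sectional curvature is nonnegative. Also $\operatorname{Im}h(i)\ge I$ and $\|h(i)\|\le1+C|v|^2$. Hence the Kähler metric and the Sasaki metric are comparable up to a power of $1+|v|$.

**Lemma 1.2.1.** *(a) Every $w\in\mathfrak a(v):=\ker R_v$ extends to a parallel Jacobi field along $\gamma_v$.*

*(b) $B=0$ for almost every $v$.*

*Proof.* (a) By (1.2.1), $h(t)w=-w/t$, that is, $Y_2w=tY_1w$. As both $Y_1w$ and $tY_1w$ are Jacobi fields, $Y_1w$ is parallel.

(b) Let $\Lambda_\infty$ be a limit of $\Lambda_{iy_n}$ with $y_n\to\infty$. The Hermitian form $i\omega(Y,\bar Y)$ is semidefinite on $\Lambda_\infty$ and definite of the opposite sign on $\Lambda_{-i}$. So $\Lambda_\infty$ is transversal to $\Lambda_{-i}$, and hence to $\Lambda_s$ for all real $s$ outside a discrete set. For such $s$, the function $h$ belonging to $\phi_sv$ is bounded on the sequence $iy_n-s$, so its $B$ vanishes. Now apply Fubini's theorem. ∎

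### 1.3. The holomorphic geodesic flow

The extension of the metric to $X$, and the use of its determinant as a weight, are due to Song [So], who develops an idea of Aguilar and Burns. We prove the version that we need.

**Proposition 1.3.1.** *The inverse metric $g^{-1}$ extends to a holomorphic tensor on $X$, bounded in the Kähler metric.*

*Proof.* Let $f,u$ be local holomorphic functions. The Hamiltonian field of $f\circ e_t$ lies in $\Lambda_t$, say $Y_1w_f(t)+Y_2h(t)w_f(t)$. With a suitable sign convention,
$$\partial_s\{f\circ e_s,u\circ e_t\}|_{s=t}=w_f(t)^Th'(t)w_u(t).$$
For real $t$ the left side is $g^{-1}(df,du)\circ e_t$. At $t=i$ it therefore defines a real-analytic tensor on $X$ that agrees near $M$ with the holomorphic extension of $g^{-1}$. This tensor is then holomorphic everywhere. By (1.2.1), $|w^Th'(i)w|\le\bar w^T\operatorname{Im}h(i)\,w$, and for $w=w_f(i)$ the right side is a constant multiple of $|df|^2$. ∎

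Let $\mathcal X$ be the holomorphic cotangent bundle of $X$. The metric identifies $TM$ with the set of real points of $\mathcal X$, and $\mathcal X_x=T_xM\otimes\mathbb C$ for $x\in M$.

**Proposition 1.3.2.** *The geodesic flow extends to a holomorphic flow $\phi:\mathbb C\times\mathcal X\to\mathcal X$.*

*Proof.* Let $\xi$ be the Hamiltonian field of $g^{-1}/2$. For real $v$, the curve $t\mapsto i\,\partial L(e_tv)/\operatorname{Im}t$ in $\mathcal X$ is real-analytic on $\mathbb C$. By the last fact in Sect. 1.1 it agrees near $\mathbb R$ with the integral curve of $\xi$ through $v$. So this integral curve is entire.

For $F\in\mathcal O(\mathcal X)$, the plurisubharmonic functions $k^{-1}\log|\xi^kF/k!|$ are locally uniformly bounded above. They tend to $-\infty$ on the real points, which are not pluripolar. Hence they tend to $-\infty$ locally uniformly, by [BT] and Hartogs' lemma. Thus $\sum t^k\xi^kF/k!$ converges on $\mathbb C\times\mathcal X$. Apply this to the components of a proper embedding of the Stein manifold $\mathcal X$. ∎

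Projecting $\phi_t$ to $X$ extends $e_t$ to a holomorphic map $\mathcal X\to X$. We put
$$E=(e_0,e_1):\mathcal X\to X\times X,\qquad \iota(v)=-\phi_1v.$$
The involution $\iota$ reverses a geodesic segment.

## 2. Curvature calculations

### 2.1. The curvature form

Let $\kappa$ be a square root of the canonical bundle $K_X$, with the metric induced by $\omega$. Let $\Omega$ be the local holomorphic extension of the Riemannian volume form, and normalize so that $|\Omega|=1$ on $M$. The local frames $\Omega^{1/2}$ differ by fourth roots of unity. We use them to regard sections near $M$ as functions.

After the spaces $(TM,J(s))$ are identified with $X$ as in [LSz3, Sect. 10], $H^{corr}_s$ becomes the space $H_\tau$, $\tau=\operatorname{Im}s$, of holomorphic sections of $\kappa$ with
$$\|f\|_\tau^2=(\pi\tau)^{-m/2}\int_X|f|^2e^{-L/\tau}d\mu<\infty.$$
Let $\Pi_\tau$ be the orthogonal projection onto $H_\tau$. Let $\ell_\tau=L/\tau^2-m/(2\tau)$ be the logarithmic derivative of the weight.

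An element $f\in\bigcup_{\tau'>\tau}H_{\tau'}$ is a local holomorphic section of the field. The Chern connection acts on it by $\nabla_{\bar s}f=0$ and $\nabla_sf=\Pi_\tau(\ell_\tau f)/2i$. Up to a constant factor, the curvature is therefore the quadratic form
$$\mathcal R_\tau(f)=\partial_\tau^2\|f\|_\tau^2-\|\Pi_\tau(\ell_\tau f)\|_\tau^2.\tag{2.1.1}$$
It is *scalar* at $s$ if $\mathcal R_\tau=r(\tau)\|\cdot\|_\tau^2$ for some number $r(\tau)$. The field is *projectively flat* if this holds for all $s$, and *flat* if moreover $r=0$.

For a normal homogeneous space, (2.1.1) splits over the isotypical subspaces and gives the curvature of [LSz3, Theorem 9.2.1]. For a symmetric space it acts on them by the numbers $\partial_\tau^2\log p_\delta$ of [Sz2].

### 2.2. Two lemmas

We use the Hörmander–Demailly estimate [D]. Suppose a line bundle on $X$ has a possibly singular metric with curvature $\ge c\,\omega$, $c>0$. Then $\bar\partial u=\eta$ is solvable with $\|u\|^2\le\|\eta\|^2/c$, for every $\bar\partial$-closed $L^2$ form $\eta$ of type $(m,1)$ with values in the bundle.

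Let $f$ be a real-analytic section of $\kappa|M$, and let $\varepsilon>0$ be small. Let $f_\varepsilon$ equal the holomorphic extension of $f$ on $\{|v|<\varepsilon\}$, and zero elsewhere.

**Lemma 2.2.1.** *There are $f^\tau\in H_{2\tau}$ with $\|(1+L)(f^\tau-f_\varepsilon)\|_\tau=O(\tau^\infty)$ as $\tau\to0$.*

*Proof.* By Proposition 1.3.1, $D=\det g^{-1}$ is a bounded holomorphic section of $\kappa^{-4}$, without zeros near $M$. The metric $|\cdot|^2|D|^{-1/2}e^{-L/2\tau}$ on $\kappa^{-1}$ has curvature $\ge\omega/2\tau$, and $\kappa=K_X\otimes\kappa^{-1}$.

Take a cutoff $\chi$ equal to 1 for $|v|\le\varepsilon$ and to 0 for $|v|\ge2\varepsilon$. We can solve $\bar\partial u=f\bar\partial\chi$ with $\int|u|^2e^{-L/2\tau}d\mu\le Ce^{-\varepsilon^2/2\tau}$. Put $f^\tau=\chi f-u$. ∎

Put $\psi=\theta^{1/2}$ near the zero section, and write $(\cdot,\cdot)$ for the $L^2$ product on $M$. The next formula generalizes [LSz3, Lemma 11.2.1].

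**Lemma 2.2.2.** *For every holomorphic section $u$ of $\kappa$ we have $\langle f_\varepsilon,u\rangle_\tau=(P_\varepsilon(\tau)f,u)$, where*
$$P_\varepsilon(\tau)f(x)=(\pi\tau)^{-m/2}\int_{v\in T_xM,\,|v|<\varepsilon}e^{-|v|^2/\tau}\,\psi(2iv)\,f(\exp_x2iv)\,dv.$$

*Proof.* Let $\psi_v(s,t)=\psi((t-s)\phi_sv)$. For real $s,t$ with $|t-s|<3$,
$$e_s^*\Omega\wedge e_t^*\Omega=\pm(t-s)^m\psi_v(s,t)^2d\mu.$$
Continuing to $(s,t)=(-i,i)$ gives $|\Omega|(v)=\psi_v(-i,i)$.

Put $u^*(z)=\overline{u(\bar z)}$. The pointwise product of $f$ and $u$ at $v$ is then the value at $a=0$ of
$$f(e_{a+i}v)\,u^*(e_{a-i}v)\,\psi_v(a-i,a+i).$$
Its integral over a sphere bundle $\{|v|=\text{const}\}$ is holomorphic in $a$. The integral is unchanged by real shifts of $a$, since $\phi_t$ preserves $d\mu$. So it is constant, and we may take $a=i$. ∎

Let $\Delta_0$ be the Euclidean Laplacian of $T_xM$. For a germ $F$ at $0\in T_xM$, define the formal series
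$$\mathbb E(F)=\sum_k\frac{(-\tau)^k}{k!}\Delta_0^kF(0).$$
Taylor expansion gives, uniformly on $M$ and together with $\tau$-derivatives,
$$P_\varepsilon(\tau)f(x)\sim Pf(x):=\mathbb E(\psi\cdot f\circ\exp_x).$$
Thus $P$ is a formal power series of analytic differential operators. They are symmetric by Lemmas 2.2.1 and 2.2.2. With $\Delta=\operatorname{div}\operatorname{grad}$,
$$P=I-\tau\mathcal L+\dots,\qquad\mathcal L=\Delta+V,\qquad V=\Delta_0\psi(0)=-\mathrm{Scal}/6.$$

Let $\mathcal D=\partial_ig^{ij}\partial_j$ in normal coordinates at $x$, and put $W=\mathcal D\psi/\psi-V\circ\exp_x$. Then $\psi\mathcal Lf=(\mathcal D-W)(\psi f)$.

By the Gauss lemma, $\mathcal D=\Delta_0$ on radial functions. For $\tau<0$, $\mathbb E$ is the asymptotic expansion of an integral against a radial Gaussian. Integration by parts therefore gives $\mathbb E(\mathcal DF)=\mathbb E(\Delta_0F)=-\partial_\tau\mathbb E(F)$. Consequently
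$$-(P'+P\mathcal L)f(x)=\mathbb E(W\psi\cdot f\circ\exp_x).\tag{2.2.1}$$

### 2.3. $\tau\to0$ asymptotics

**Theorem 2.3.1.** *Assume (a) of Theorem 0.1. Then for every $x\in M$,*
$$\mathcal L\,|\theta|^{-1/2}=0\quad\text{on }\{v\in T_xM:\theta(v)\ne0\},\tag{2.3.1}$$
*where $\mathcal L$ is pulled back by $\exp_x$.*

*Proof.* Let $A=P^{-1}P'=\sum\tau^kA_k$. For analytic $f$, put $u_n=\sum_{k<n}\tau^k(A_kf)^\tau$.

The mean value inequality on balls of radius $\sqrt\tau$ gives $\sup_M|u|\le C\tau^{-m/4}\|u\|_\tau$ for $u\in H_\tau$. Lemma 2.2.1, Lemma 2.2.2 and the $\tau$-derivative of the latter now give
$$|\langle\ell_\tau f^\tau-u_n,u\rangle_\tau|\le C\tau^{n-m/4}\|u\|_\tau\qquad(u\in H_\tau).$$
So $\|\Pi_\tau(\ell_\tau f^\tau)-u_n\|_\tau=O(\tau^{n-m/4})$ for every $n$. Using $P'=PA$ and the symmetry of $P$, we obtain
$$\mathcal R_\tau(f^\tau)\sim(P''f,f)-(PAf,Af)=(PA'f,f),\qquad\|f^\tau\|_\tau^2\sim(Pf,f).$$
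By (a), the quotient of these two series does not depend on $f$. Polarization shows that $A'$ is a scalar series. Hence $P'=P(-\mathcal L+\beta)$ for a scalar series $\beta(\tau)$ with $\beta(0)=0$. By (2.2.1),
$$\mathbb E((W+\beta)F)=0\quad\text{for all germs }F.$$

Note that $W(0)=0$. Suppose $W\not\equiv0$. Give $v$ weight 1 and $\tau$ weight 2, and let $W_d(v)+c(-\tau)^{d/2}$ be the lowest nonzero part of $W+\beta$. Here $d\ge1$, and $c=0$ if $d$ is odd. Taking homogeneous polynomials for $F$, we find that $W_d+c$ is orthogonal to all polynomials with respect to a Gaussian measure. So $W_d=0$ and $c=0$, a contradiction.

Thus $W=0$, which is (2.3.1) near $0$. After multiplication by $|\theta|^{1/2}$ and a high power of $\theta$, equation (2.3.1) is an identity between analytic functions on $T_xM$. It therefore holds everywhere. ∎

### 2.4. Manifolds covered by groups

For compact groups the next statement is [LSz3, Theorem 11.3.1]. The norm formula in its proof is essentially Hall's [Hal].

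**Proposition 2.4.1.** *If (d) of Theorem 0.1 holds, then $H^{corr}$ is flat.*

*Proof.* The universal cover of $M$ is $G\times\mathbb R^k$ with $G$ compact. That of $X$ is $G_{\mathbb C}\times\mathbb C^k$, and on it $\Omega$ is a global invariant volume form.

On a Cartan subalgebra $\psi=\delta/\varpi$, where $\delta=\prod_{\alpha>0}2\sin(\alpha/2)$ and $\varpi=\prod_{\alpha>0}\alpha$. In particular $\psi(2iv)>0$. The radial part of $\Delta$ is $\delta^{-1}(\Delta_0+|\rho|^2)\delta$, with $\rho$ half the sum of the positive roots, and $\varpi$ is harmonic. Hence $\Delta\psi^{-1}=|\rho|^2\psi^{-1}$, so $V=-|\rho|^2$ and $W=0$. By (2.2.1),
$$\Delta_0^n(\psi\cdot f\circ\exp_x)(0)=\mathcal L^nf(x)\quad\text{for all }n.\tag{2.4.1}$$

Let $u_j$ be an orthonormal basis of sections of $\kappa|M$ with $-\mathcal Lu_j=\lambda_ju_j$. Here $\lambda_j\ge0$. The lift of $u_j$ is a finite sum of products of matrix coefficients of $G$ and bounded eigenfunctions on $\mathbb R^k$, so it is entire. Lemma 2.2.2 therefore holds for $f=u_j$ and every $\varepsilon$.

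By (2.4.1) and Pizzetti's formula, the spherical mean of $\psi(2iv)u_j(\exp_x2iv)$ is $u_j(x)$ times an entire series in $\lambda_j|v|^2$ with positive coefficients. Its Gaussian integral is $e^{\tau\lambda_j}u_j(x)$. Letting $\varepsilon\to\infty$, first with $u=u_j$, we get $u_j\in H_\tau$ and
$$\langle u_j,u\rangle_\tau=e^{\tau\lambda_j}(u_j,u)\qquad(u\in H_\tau).$$
So the $u_j$ form an orthogonal basis of $H_\tau$. For $f=\sum c_ju_j$ we have $\|f\|^2_\tau=\sum e^{\tau\lambda_j}|c_j|^2$ and $\Pi_\tau(\ell_\tau f)=\sum\lambda_jc_ju_j$. Thus $\mathcal R_\tau=0$. ∎

## 3. Conjugate points

### 3.1. Round spheres in the conjugate locus

Let $\Sigma=\{\theta=0\}\subset TM$. The multiplicity of $v\in\Sigma$ equals the order of vanishing of $\theta$ along the ray through $v$. Call $v$ *regular* if near $v$ the set $\Sigma$ is an analytic hypersurface, transversal to the rays, on which the multiplicity is constant.

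The irregular points lie in a subanalytic set of codimension at least two, so almost every line $\mathbb Rv$ avoids them. At a regular point of multiplicity at least two, $\ker d\exp$ is tangent to $\Sigma$ (Warner [Wa]).

**Proposition 3.1.1.** *Let $v$ be regular of multiplicity $k$, with $\ker d\exp$ tangent to $\Sigma$ near $v$.*

*(a) $E$ maps a neighborhood of $v$ in $\Sigma$ onto a submanifold $\mathcal C\subset M\times M$ of codimension $k+1$. Both projections $\mathcal C\to M$ are submersions.*

*(b) The fiber over $(x,y)\in\mathcal C$ is open in a round $k$-sphere $\mathbb S\subset T_xM$. The map $\phi_1$ restricts to an affine bijection of $\mathbb S$ onto a round sphere $\mathbb S'\subset T_yM$.*

*(c) Write corresponding points of these spheres as*
$$u=c+r\nu,\qquad \phi_1u=c'+r'\nu',$$
*where $c,c'$ are the centers and $r,r'$ the radii. Then $c\perp\nu$, and $(-r\nu,r'\nu')$ is normal to $\mathcal C$. The vector $c'$ is tangent to $\mathcal C_x=\{y:(x,y)\in\mathcal C\}$, and $\nu'$ runs over the unit normals of $\mathcal C_x$.*

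*(d) For fixed $x$, let $p(y,\nu')$ be the Jacobian at $t=1$ of $(y,\nu',t)\mapsto tu$. Then for all $\nu'$,*
$$t^{m-1}p(y,\nu')\,\theta(tu)=\pm r'^{\,k+1}(t-1)^k+O((t-1)^{k+1}).\tag{3.1.1}$$
*In particular $p$ has no zeros.*

*Proof.* The map $E|\Sigma$ has constant rank $2m-1-k$. The first projection is a submersion because $\Sigma$ is transversal to the rays. The same holds for the second, since $\iota$ preserves $\theta$ and the multiplicity. This proves (a).

By the first variation formula, $d(L/2)$ at $u$ is the pullback under $E$ of the covector $(-u,\phi_1u)$. So $L/2=\sigma\circ E$ on $\Sigma$ for a function $\sigma$ on $\mathcal C$. Moreover $(-u,\phi_1u)$ lies in the $(k+1)$-dimensional affine space of covectors that restrict to $d\sigma$. By (a) this space projects injectively to both $T_xM$ and $T_yM$.

As $|u|=|\phi_1u|$ is constant on the $k$-dimensional fiber, (b) and (c) hold on the fiber. They extend to the whole sphere by analyticity.

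For (d), take Jacobians on both sides of $\exp_x(tu)=\exp_y((t-1)(c'+r'\nu'))$. ∎

### 3.2. Multiplicity two

**Theorem 3.2.1.** *If (2.3.1) holds, then every regular point of $\Sigma$ has multiplicity two.*

*Proof.* Suppose first that at some regular point the kernel is not tangent to $\Sigma$. Then the multiplicity is one and $\exp_x$ is a fold, in suitable coordinates $(z,y')\mapsto(y_1,y')=(z^2,y')$. Here $|\theta|^{-1/2}=z^{-1/2}b$ for $z>0$, with $b$ smooth and positive. The leading term of $\mathcal L|\theta|^{-1/2}$ is $\frac5{16}g^{11}bz^{-9/2}$, which contradicts (2.3.1).

So Proposition 3.1.1 applies. Let $\rho$ be the distance from $\mathcal C_x$. The passage from $(y,\nu',t)$ to Fermi polar coordinates about $\mathcal C_x$ is a diffeomorphism near $t=1$. By (3.1.1),
$$|\theta|^{-1/2}=\rho^{-k/2}\,b$$
with $b$ smooth and positive up to $\rho=0$, on the whole normal sphere $S^k$.

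In these coordinates $\mathcal L=\partial_\rho^2+k\rho^{-1}\partial_\rho+\rho^{-2}\Delta_{S^k}$, up to terms that lower the order in $\rho$ by at most one. The leading term of (2.3.1) gives
$$\Delta_{S^k}b=\tfrac14k(k-2)\,b\qquad\text{at }\rho=0.$$
Integrating over $S^k$ yields $k=2$. ∎

## 4. Spheres of closed geodesics

From here through Sect. 6.1, $M$ is simply connected and satisfies the hypothesis of Theorem 0.2.

Every $v\in\Sigma$ of multiplicity two is then regular. Indeed, near $v$ the function $\theta$ is a unit times a quadratic polynomial in the radial variable. Its roots are real by Sect. 1.2, and they coincide on almost every ray.

Also $\theta\ge0$, so every nondegenerate geodesic has even index. For nonconjugate $x,y$, the energy is thus a perfect Morse function on the path space $\Omega_{xy}$, with cells in even dimensions only. In particular $M$ is 2-connected and $H_2(\Omega_{xy})=H_3(M)$.

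By a theorem of Terng and Thorbergsson ([TT], see also [Wi, Theorem A]), perfectness implies that the energy is Morse–Bott for *all* $x,y$. That is, the components of $\exp_x^{-1}(y)$ are compact submanifolds with tangent spaces $\ker d\exp$.

For regular $v\in\Sigma$, the geodesics $\gamma_u|[0,1]$, $u\in\mathbb S$, sweep out a 3-cycle. Let $[v]\in H_3(M;\mathbb Q)$ be its class. It is defined up to sign, locally constant, and invariant under $\iota$.

**Lemma 4.1.** *If a regular $v$ is the first conjugate vector on its ray, then $[v]\ne0$.*

*Proof.* This is the construction of Bott and Samelson [BS]. Perturbing $v$, choose $t>1$ so that $\gamma=\gamma_v|[0,t]$ has index two and its endpoints are not conjugate along any geodesic.

Following $\gamma_u|[0,1]$ by $\gamma_v|[1,t]$ gives a 2-sphere of paths of equal energy, of which only $\gamma$ is unbroken. Its tangent plane at $\gamma$ is null for the index form, so it projects isomorphically onto the negative space. The sphere therefore generates the local homology at $\gamma$. By perfectness its class in the path space is nonzero. ∎

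**Proposition 4.2.** *There are $v_*\in\Sigma$ and an infinite set $\mathcal K\subset\mathbb N$ with bounded gaps such that, for $k\in\mathcal K$, the vector $(2k+1)v_*$ is regular and*
$$[(2k+1)v_*]=\pm(2k+1)[v_*]\ne0.$$

*Proof.* Let $v_*\in T_xM$ be a shortest vector of $\Sigma$, and let $y=\exp_xv_*$. Let $F$ be the component of $\exp_x^{-1}(y)$ through $v_*$, and put $F'=\phi_1F$. All vectors of $F$ have length $|v_*|$. We claim that $F'$ is a great sphere.

Let $v\in F$ and $v'=\phi_1v$. The space $T_{v'}F'=Y_2'(1)T_vF$ is the orthogonal complement of the range of $d\exp_v$. So a vector $n$ normal to $F'$ and to $v'$ has the form $d\exp_v(w)$, with $w\perp v$ by the Gauss lemma. Differentiating the relation $d\exp(w)\perp TF'$ along $F$ gives
$$\langle d^2\exp_v(w,w_1),w_2'\rangle=-\langle n,\mathrm{II}(w_1',w_2')\rangle .$$
Here $w_i\in T_vF$, $w_i'=Y_2'(1)w_i$, and $\mathrm{II}$ is the second fundamental form of $F'$.

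At $(1+\varepsilon\lambda)(v+\varepsilon w)$, the block of $d\exp$ from $T_vF$ to $T_{v'}F'$ is therefore
$$\varepsilon\big(\lambda\langle w_1',w_2'\rangle-\langle n,\mathrm{II}(w_1',w_2')\rangle\big)+O(\varepsilon^2).$$
So each principal curvature $\lambda$ in the direction $n$ yields a conjugate vector of length $|v_*|(1+\varepsilon\lambda+o(\varepsilon))$. Since $\varepsilon$ can have either sign, minimality forces $\lambda=0$. This proves the claim, and by reversal $F$ is a great sphere too.

Approximate $v_*$ by regular first conjugate vectors. Their spheres subconverge to a map $S^2\to F$, which is not null-homotopic by Lemma 4.1. Hence $\dim F=2$. So $v_*$ is regular, $F=\mathbb S$, $c=c'=0$ and $[v_*]\ne0$.

Now $\phi_1$ is linear on $\mathbb S$. Therefore $\gamma_u(t)=\gamma_{-u}(2-t)$ for $u\in\mathbb S$, and these geodesics have period 2. The antipodal map of $\mathbb S$ and the reversal of time both change orientation. So $(2k+1)\mathbb S$ sweeps out $2k+1$ times the class of $\mathbb S$, and its points have multiplicity at least two.

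The differential of $\phi_{2k+1}$ at $v_*$ is $d\phi_1\circ(d\phi_2)^k$. Consider an $(m-2)$-minor of its vertical-to-horizontal block that is nonzero for $k=0$. As a function of $k$, this minor satisfies an invertible linear recursion. So it is nonzero on an infinite set $\mathcal K$ with bounded gaps, and for $k\in\mathcal K$ the multiplicity is exactly two. ∎

## 5. The complex conjugate locus

### 5.1. Components

By a *component* we mean an irreducible component of the critical hypersurface of $E:\mathcal X\to X\times X$ that contains a real point.

For real $v$, the line $\mathbb Cv$ meets the critical hypersurface only in real points, since the poles of $h$ are real. By Weierstrass preparation, the points of a component on the line $\mathbb Rv$ thus vary continuously with $v$. In particular, regular points are dense among its real points.

**Lemma 5.1.1.** *Let $Z$ be a component.*

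*(a) The class $\pm[v]$ is the same for all regular $v\in Z$.*

*(b) Almost every line $\mathbb Rv$, $v\in SM$, meets $Z$.*

*Proof.* (a) At a regular point, $\mathbb S$ is determined by the plane $\ker dE$ and the mean curvature vector of the leaf of this distribution. These data are meromorphic on $Z$. Off a proper analytic subset of $Z$ they define a holomorphic family of nondegenerate affine quadric surfaces in the fibers of $\mathcal X$, extending the complexified spheres.

By the identity theorem, $E$ is constant on each quadric. Each quadric retracts to a 2-sphere, which sweeps out a class in $H_3(X)=H_3(M)$ under the maps $e_t$, $0\le t\le1$. The base of the family is connected, so this class is constant up to sign.

(b) We use a classical consequence of Hartogs' theorem. If a hypersurface in $\mathbb C^n\times\mathbb C$ meets one vertical line without containing it, then it meets the vertical line over almost every point of $\mathbb R^n$. Indeed, minus the logarithm of the vertical distance to the hypersurface is plurisubharmonic off the hypersurface, so the exceptional set is pluripolar.

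Let $U=\{x:T_xM\cap Z\neq\emptyset\}$, a nonempty open set. Pull $Z$ back by $(w,t)\mapsto tw$ and by $(s,t)\mapsto t\phi_sv$. We find that for $x\in U$ almost every line $\mathbb Rv\subset T_xM$ meets $Z$, and that then $\gamma_v(s)\in U$ for almost every $s$. The map $(v,s)\mapsto\gamma_v(s)$ is a submersion of $(SM|U)\times\mathbb R$ onto $M$. So $U$ has full measure. ∎

### 5.2. Growth along null lines

There is a holomorphic $m$-form $\alpha\not\equiv0$ on $X$ with $\int|\alpha|^2e^{-C\sqrt L}d\mu<\infty$. This follows from the usual $L^2$ construction [D], applied to a large multiple of the strictly plurisubharmonic weight $\sqrt{1+L}$ with one logarithmic pole added.

Let $\mathcal G\in\mathcal O(\mathcal X)$ be the quotient of $e_0^*\alpha\wedge e_1^*\alpha$ by the holomorphic Liouville form. It vanishes on every component. For $w\in\mathcal X_x$ put
$$\mathcal G(s,t,w)=\mathcal G((t-s)\phi_sw).$$
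This is the quotient of $(t-s)^{-m}e_s^*\alpha\wedge e_t^*\alpha$ by the Liouville form at $w$.

If $v\in\Sigma$ is regular and $N\in T_v\mathbb S\otimes\mathbb C$ is a null vector, the line $v+zN$ lies on the complexified sphere. Formula (3.1.1) extends to it by analytic continuation. We draw two conclusions.

* The polynomial $p$ has no zeros on the line, so it is constant there.
* At every point of the line, the Jacobian of $E$ vanishes to order exactly two in the radial direction. The component through $v$ contains the line and accounts for this order. So *no other component meets the line*.

**Lemma 5.2.1.** *For almost every $x\in M$ we have $\mathcal G(0_x)\ne0$ and*
$$\log|\mathcal G(s,t,w)|\le C(1+|s|+|t|)(1+|w|),\qquad w\in\mathcal X_x.\tag{5.2.1}$$
*Moreover, for each null line in $\mathcal X_x$ as above,*
$$\log|\mathcal G(s,t,v+zN)|\le C(1+|s|+|t|)(1+|z|^{1/2}).\tag{5.2.2}$$

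*Proof.* We have $\mathcal G(0_x)\ne0$ wherever $\alpha(x)\ne0$. For $v\in SM$, the comparison of metrics in Sect. 1.2 gives $|e_t^*\alpha|(v)\le Ce^{C|t|}|\alpha|(e_tv)$. So for large $C$, the function $|e_t^*\alpha|^2e^{-C|t|}$ is integrable over $SM\times\mathbb C$. It is then integrable over $S_xM\times\mathbb C$ for almost every $x$. Fix such an $x$.

In canonical coordinates, each coefficient of $e_t^*\alpha$ at $w\in\mathcal X_x$ has the form $t^ja(tw)$ with $a$ entire and $0\le j\le m$. Expand $a=\sum a_n$ in homogeneous polynomials. Integrability gives $\|a_n\|_{L^2(S_xM)}\le C^{n+1}/n!$. This norm controls the supremum on the complex unit ball up to a factor $C^{n+1}$. So $a$ has exponential type, and (5.2.1) follows.

Now write $a(t(v+zN))=\sum b_n(t)t^nz^n$. Cauchy's estimate gives
$$|b_n(t)|\le C^{n+1}e^{C|t|}/n!.$$
We claim that $b_n$ vanishes at $t=1$ to order at least $n-d$, with $d$ independent of $n$.

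Consider the parametrization $(x,y,\nu',t)\mapsto tu$ and its composite with $\phi_1$, which is $t\,\phi_{t-1}(c'+r'\nu')$. At $t=1$ both have differentials that are polynomial in $\nu'$. Along the null line, use a polynomial frame of the complexified sphere with constant area. The determinant of the first differential is then a constant multiple of $p$, hence a nonzero constant. So $d\phi_1$ at $v+zN$ is polynomial in $z$.

Also $\phi_1(v+zN)=v'+zN'$ is affine in $z$. Since $e_t=e_{t-1}\circ\phi_1$, each coefficient of $e_t^*\alpha$ is a finite sum of polynomials in $(t,z)$ times entire functions of $(t-1)(v'+zN')$. This proves the claim.

Schwarz's lemma on the disc of radius $|t-1|+n$ about 1 now gives, for $n>d$,
$$|b_n(t)|\le(|t-1|/n)^{n-d}\,C^{n+1}e^{C|t|}/n!.$$
Hence $|t^nb_n(t)|\le C^{n+1}(1+|t|)^{2n}e^{C|t|}/(n!)^2$. Summing over $n$ gives (5.2.2). ∎

### 5.3. Functions that are constant along the spheres

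Fix $x$ as in Lemma 5.2.1 and a component $Z$. Put $\widehat Z=Z\cup\iota Z$. Pull $\widehat Z$ back to $\mathcal X_x$ in two ways: by the inclusion, and by the map that sends $w$ to the zero covector over $e_1w$. The resulting divisors $\mathfrak d_1,\mathfrak d_2$ are dominated by those of $\mathcal G(0,1,\cdot)$ and $\mathcal G(1,1,\cdot)$.

Define the canonical products
$$F_i(w)=\prod_{t\,:\,tw\in\mathfrak d_i}(1-1/t)e^{1/t},\qquad i=1,2,$$
counting multiplicities. By (5.2.1) and Jensen's formula, $F_i$ is entire with divisor $\mathfrak d_i$. It satisfies
$$F_i(w)=1+O(|w|^2),\qquad\log|F_i(w)|\le C|w|\log(2+|w|).$$
The function $F_2$ has no real zeros. Put $Q_Z=F_1^2/F_2$.

**Proposition 5.3.1.** *If $v\in\Sigma\cap T_xM$ is regular and $v\notin\widehat Z$, then $dQ_Z$ vanishes on $T_v\mathbb S=\ker d\exp_v$.*

*Proof.* It suffices to differentiate along a null vector $N$. Pull $\widehat Z$ back by $(s,t,z)\mapsto(t-s)\phi_s(v+zN)$. Let $z_k(s,t)$ be the points of this divisor over $(s,t)$, with multiplicity, and put
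$$b(s,t)=\sum_k1/z_k(s,t).$$
By (5.2.2) and Jensen's formula, for $\varrho\ge1$ the number of $k$ with $|z_k|\le\varrho$ is at most
$$C(1+|s|+|t|)\varrho^{1/2}+C\log^+\frac1{|\mathcal G(s,t,v)|}.\tag{5.3.1}$$
So $b$ is holomorphic near $(0,0)$. It is symmetric in $s,t$, because $\iota\widehat Z=\widehat Z$.

The restrictions $b(0,t)$ and $b(t,t)$ are meromorphic on $\mathbb C$. To see this near a point $t_0$ where the corresponding restriction of $\mathcal G$ vanishes for all $z$, first divide it by a power of $t-t_0$.

There are no $z_k$ over $(0,0)$ or $(1,1)$, since zero vectors over $M$ are not critical. There are none over $(0,1)$, since $\widehat Z$ misses the null line. Thus
$$b(0,0)=b(0,1)=b(1,1)=0.$$

Define
$$c_1(t)=\partial_z\log F_1(t(v+zN))|_{z=0}+b(0,t),\qquad c_2(t)=\partial_z\log F_2(t(v+zN))|_{z=0}+b(t,t).$$
The poles cancel by Weierstrass preparation, so $c_1,c_2$ are entire.

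For an entire function $F(z)$ with zeros $z_k\neq0$, the Poisson–Jensen formula gives
$$\frac{F'(0)}{F(0)}+\sum_{|z_k|<1}\frac1{z_k}=\frac1\pi\int_0^{2\pi}\log|F(e^{i\varphi})|\,e^{-i\varphi}d\varphi+\sum_{|z_k|<1}\bar z_k.$$
Together with (5.3.1), this shows that for $|t|=T\ge2$,
$$|c_1(t)|\le C\Big(T\log T+\log^+\frac1{|F_1(tv)|}+\log^+\frac1{|\mathcal G(0,t,v)|}\Big).$$
By Jensen's formula, the mean of the right side over $|t|=T$ is $O(T\log T)$. Hence $c_1$ is affine, and in the same way so is $c_2$.

The logarithmic derivatives in $c_1,c_2$ are $O(t^2)$ at $t=0$. The symmetry of $b$ therefore gives $c_2=2c_1$. At $t=1$ this says $\partial_N\log Q_Z(v)=0$. ∎

### 5.4. Flat components

Call a regular $v\in\Sigma\cap T_xM$ *flat* if the normal of the hypersurface $\Sigma\cap T_xM$ at $v$ lies in $\mathfrak a(v)$. The curvature tensor is meromorphic on $X$, so flatness is a meromorphic identity on each component. Either all regular points of a component are flat, and then we call the component flat, or almost none of them are.

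**Theorem 5.4.1.** *All but finitely many components are flat.*

*Proof.* We first establish two properties of almost every $v\in SM$.

*Step 1: a lower bound.* Assume $B=0$. For $w\in\mathfrak a(v)^\perp\otimes\mathbb C$ consider the $\ell^2$-valued meromorphic function
$$U(z)w=\Big(\frac wz,\ \Big(\frac{\mu_j^{1/2}w}{z-t_j}\Big)_j\Big).$$
By (1.2.1), $\|U(z)w\|^2=\bar w^T\operatorname{Im}h(z)\,w/\operatorname{Im}z$.

Let $z$ be nonreal and suppose $U'(z)w=U(z)w_1$. The first entry gives $w_1=-w/z$. The others then give $\mu_jw=0$ for all $j$, so $w=0$. Hence
$$\delta(v,z):=\min_{w\ne0}\frac{\operatorname{dist}^2\big(U'(z)w,\operatorname{range}U(z)\big)}{\|U(z)w\|^2}>0.$$
For every holomorphic $w(z)\not\equiv0$ we have
$$\partial_z\partial_{\bar z}\log\|U(z)w(z)\|^2\ge\delta(v,z).\tag{5.4.1}$$

The number $\delta$ is the least eigenvalue of minus the curvature of a Hermitian holomorphic bundle. That bundle is the part of $\Lambda_z$ orthogonal to the parallel Jacobi fields, with squared norm $|\omega(Y,\bar Y)/(2\operatorname{Im}z)|$. It does not depend on the choice of origin on the geodesic. So $\delta(v,s+iy)=\delta(\phi_sv,iy)$. By Birkhoff's theorem, for almost every $v$,
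$$\liminf_{T\to\infty}\frac1T\int_0^T\!\!\int_1^2\delta(v,s+iy)\,dy\,ds>0.\tag{5.4.2}$$

*Step 2: logarithmic derivatives.* Fix $x$ as in Lemma 5.2.1, one of the products $F=F_i$, and real $v,w\in T_xM$. Let $|t|=T\geq 2$ and $T_1=T\log T+\log^+(1/|F(tv)|)$.

By the Poisson–Jensen formula, on $-1\le z\le1$ the function $|\partial_z\log F(t(v+zw))|$ is bounded by $CT_1$ plus at most $CT_1$ terms of the form $1/|z-z_k|$. So the integral of its square root over $[-1,1]$ is $O(T_1)$. By concavity, the mean of its $\log^+$ over $[-1,1]\times\{|t|=T\}$ is $O(\log T)$.

Divide by $T$ and sum over $T=2^n$. There are only countably many components. So for almost every $v$ and all $Z$,
$$\int_0^{2\pi}\log^+|\nabla\log Q_Z(Te^{i\varphi}v)|\,d\varphi=o(T),\qquad T=2^n\to\infty.\tag{5.4.3}$$

*Step 3: counting zeros.* Choose $v\in S_xM$ with all the above properties, and such that $\mathbb Rv$ meets $\Sigma$ only in regular points. By Lemma 5.1.1(b) we may also require that every nonflat component has a nonflat point on $\mathbb Rv$.

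Let $Z$ be nonflat. Let $\Phi(z)$ be the projection of $z\,\nabla\log Q_Z(zv)$ to $\mathfrak a(v)^\perp\otimes\mathbb C$. It has a pole at the nonflat point, so $\Phi\not\equiv0$. By Proposition 5.3.1, $\mu_j\Phi(t_j)=0$ whenever $t_jv\notin\widehat Z$. Therefore
$$\Psi(z)=F_1(zv)^2F_2(zv)\,U(z)\Phi(z)$$
is entire.

By (5.4.1), (5.4.2) and Jensen's formula, the mean of $\log\|\Psi\|$ over $|z|=T$ is at least $2\eta T$ for large $T$. Here $\eta>0$ depends on $v$ but not on $Z$. On the other hand $\|U(z)\|\le C|z|/|\operatorname{Im}z|$ for $|z|\ge1$. With (5.4.3) we conclude that
$$\frac1{2\pi}\int_0^{2\pi}\log|(F_1^2F_2)(Te^{i\varphi}v)|\,d\varphi\ge\eta T\qquad\text{for all large }T=2^n.$$

The left side is the integrated counting function of the zeros of $F_1^2F_2$ on $\mathbb Cv$. Its sum over distinct sets $\widehat Z$ is at most the integrated counting function of $z\mapsto\mathcal G(0,1,zv)^2\,\mathcal G(1,1,zv)$. This is at most $CT$ by (5.2.1). So at most $C/\eta$ sets $\widehat Z$ come from nonflat components. ∎

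## 6. Holonomy and the proof of Theorem 0.1

### 6.1. The geometry of flat components

Suppose that $Z$ and $\iota Z$ are both flat. Let $\varrho(Z)$ be the least length of a real vector in $\widehat Z$. We use the notation of Proposition 3.1.1.

**Lemma 6.1.1.** *Let $v\in\widehat Z$ be regular.*

*(a) We have $\varrho(Z)\le r,r'\le|v|$. If $c'\ne0$, then $\widehat Z$ contains real vectors of every length $\ge r'$.*

*(b) Write $v=t(u)u$ with $u\in SM$, so that $t$ is the local conjugate time function of $\widehat Z$. If $|v|\le3\varrho(Z)$, the horizontal gradient of $t$ has norm at most 12.*

*Proof.* (a) Work in a parallel frame along $\gamma_v$. The normal of $\Sigma\cap T_xM$ is $Y_2(1)^T\nu'$. By Lemma 1.2.1, $Y_2(1)$ is the identity on $\mathfrak a(v)$ and preserves $\mathfrak a(v)^\perp$. So the $\mathfrak a(v)^\perp$-part of $\nu'$ lies in $\ker Y_2(1)^T$. This kernel is the tangent plane of $\mathbb S'$, which is orthogonal to $\nu'$. Hence $\nu'\in\mathfrak a(v)$, and then $c'=\phi_1v-r'\nu'\in\mathfrak a(v)$ too.

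Transporting $c'$ back to $x$ thus gives a vector field tangent to $\Sigma\cap T_xM$, whose Jacobi fields are $tc'$. Under its flow, $y$ moves with velocity $c'$, and every point of $\mathbb S'$ has the same covariant derivative $c'$. So the center $c'$ has covariant derivative $c'$, and $r'\nu'$ is parallel.

Put $y(s)=\exp_y((s-1)c')$, and let $\nu'(s)$ be parallel along this geodesic. We have shown that
$$\phi_{-1}\big(s\,\dot y(s)+r'\nu'(s)\big)\in\widehat Z$$
for $s$ near 1. By analyticity this holds for all real $s$. These vectors have squared length $s^2|c'|^2+r'^2$, which proves the claims about $r'$. For $r$, apply them to $\iota v$.

(b) Move $u$ horizontally in a unit direction $w$. Then $x$ has velocity $w$, and $y$ has velocity $Y_1(1)w+\dot t\,\phi_1v/|v|$. This pair is orthogonal to $(-r\nu,r'\nu')$. Since $\nu'\in\mathfrak a(v)$, we have $\langle Y_1(1)w,\nu'\rangle=\langle w,\nu'\rangle$. Hence
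$$|\dot t|\le\frac{|v|}{r'}\Big(1+\frac r{r'}\Big)\le12.\qquad∎$$

**Theorem 6.1.2.** *If the holonomy group of $M$ is transitive on the unit sphere, then $M$ is a round 3-sphere.*

*Proof.* Suppose $m\ne3$. If $c'=0$ on an open part of $\Sigma$, then $\mathbb S'=-\mathbb S'$ there. So $\exp_x(2v)=x$ for all $v$ in a hypersurface of $T_xM$, and for an open set of $x$. This gives multiplicity $m-1\neq2$ on an open set of rays, which is impossible. Thus $c'\ne0$ on a dense set of regular points.

Let $Z_k$, $k\in\mathcal K$, be the component through $(2k+1)v_*$. By Proposition 4.2 and Lemma 5.1.1(a), the sets $\widehat Z_k$ are distinct. By Theorem 5.4.1 we may discard finitely many $k$ and assume that they consist of flat components.

Put $\varrho_k=\varrho(Z_k)\le(2k+1)|v_*|$. Components form a locally finite family, so $\varrho_k\to\infty$. By Lemma 6.1.1(a), $\widehat Z_k$ contains real vectors of every length $\ge2\varrho_k$.

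By transitivity, there is $d_0$ such that parallel transport along broken geodesics of length at most $d_0$ carries any unit vector arbitrarily close to any other. The uniform bound follows from Baire's theorem in the compact holonomy group. Put $d_1=12d_0+1$. For $t_0\in[2\varrho_k,3\varrho_k-d_1]$ consider the continuous function
$$u\mapsto\min\big(d_1,\operatorname{dist}(t_0,\{t>0:tu\in\widehat Z_k\})\big)$$
on $SM$. It vanishes somewhere.

This function is 12-Lipschitz along horizontal lifts of unit speed geodesics. Indeed, the directions of irregular vectors of length $\le3\varrho_k$ lie in a subanalytic null set, which almost every lifted segment meets only finitely often. For such lifts Lemma 6.1.1(b) applies, and the others are limits of these.

So the function is everywhere less than $d_1$. Every ray therefore meets $\widehat Z_k$ within distance $d_1$ of each such $t_0$. Hence every ray contains at least $\varrho_k/(2d_1)-2$ points of $\widehat Z_k$ of length at most $3\varrho_k$.

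Take a ray that contains only regular conjugate vectors. By Sturm comparison it has $O(T)$ of them up to length $T$. So
$$\sum_{k\in\mathcal K,\ k\le n}\varrho_k=O(n).$$
This is impossible, since $\mathcal K$ has bounded gaps and $\varrho_k\to\infty$. Therefore $m=3$.

Now $\ker Y_2(t_j)=v^\perp$ for almost every $v$. On this plane $Y_2'(t_j)$ is the differential of an affine map between round spheres, so it is conformal. Since $h'=(Y_2^TY_2)^{-1}$, each $\mu_j$ is scalar on $v^\perp$. By (1.2.1) and Lemma 1.2.1(b), so is $R_v$. Schur's theorem shows that $M$ has constant curvature. ∎

### 6.2. Proof of Theorem 0.2

The curvature of $M$ is nonnegative. By the theorems of Cheeger–Gromoll [CG] and de Rham, its universal cover is $\mathbb R^k\times M_1\times\dots\times M_n$, with each $M_i$ compact, simply connected and irreducible.

The tangent bundle of $M_i$ is a complex submanifold of the universal cover of $X$. This is clear near the zero section and extends by analyticity. So $M_i$ has an entire Grauert tube. Along a generic geodesic of the product, the conjugate times of different factors are distinct. So $M_i$ satisfies the hypothesis of the theorem.

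If the holonomy of $M_i$ is transitive on the unit sphere, Theorem 6.1.2 shows that $M_i$ is $SU(2)$ with a biinvariant metric. Otherwise $M_i$ is symmetric, by the Berger–Simons theorem [Si].

In the symmetric case, let $\alpha$ be a restricted root and $H$ a generic vector in a maximal flat. The conjugate point at time $\pi/\alpha(H)$ has multiplicity $m_\alpha+m_{2\alpha}$. So $m_\alpha+m_{2\alpha}=2$ for every root. If $2\alpha$ were a root, the same relation would give $m_{2\alpha}=2$ and then $m_\alpha=0$. Hence the root system is reduced and all multiplicities equal two. By [Lo, Theorem 4.4, p. 82], this means that $M_i$ is a Lie group with a biinvariant metric. ∎

### Proof of Theorem 0.1

Proposition 2.4.1 gives (d)⇒(c), and (c)⇒(b)⇒(a) are trivial. Assume (a). By Theorems 2.3.1 and 3.2.1, every regular conjugate vector has multiplicity two. So Theorem 0.2 applies and gives (d). ∎
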